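\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf Existence of self-similar reversing and anti-reversing interfaces in the nonlinear diffusion equation with constant absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the slow diffusion equation $h_t=(h^mh_x)_x-1$ and prove that, for every $m>1$, it has a self-similar solution whose interface changes direction. Anti-reversing solutions exist for all $1<m<3$, and there are infinitely many of them for $m=2$. Reversing solutions exist for all $m>m_*$, with some $m_*<3$, and do not exist for $1<m\le2$. The proofs combine a count of inflection points along trajectories of a quadratic dynamical system with explicit barriers.
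\end{abstract}

\section{Introduction}

We are concerned with changes in the direction of motion of interfaces for the equation
\begin{equation}\label{pde}
\frac{\partial h}{\partial t}=\frac{\partial}{\partial x}\Big(h^m\frac{\partial h}{\partial x}\Big)-1,\qquad m>1,
\end{equation}
posed in the region $x>\ell(t)$ where $h>0$. Both $h$ and its flux vanish at the interface $x=\ell(t)$. Diffusion tends to advance the interface, and absorption makes it recede. The case $m=3$ models an evaporating viscous film, and the case $m=2$ a population with a constant death rate.

Put
\[
\beta=\frac{m+1}{2},\qquad b=\frac{m-1}{2}.
\]
The self-similar reduction $h=(\pm t)H_\pm(\xi)$, $\xi=x(\pm t)^{-\beta}$, for $\pm t>0$, leads to
\begin{equation}\label{ode}
(H_\pm^mH_\pm')'\pm\beta\xi H_\pm'=1\pm H_\pm .
\end{equation}
The \emph{connection problem} asks for positive increasing solutions on $(A_\pm,\infty)$ such that
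\begin{gather}
H_\pm\to0,\quad H_\pm^mH_\pm'\to0\quad\text{as }\xi\to A_\pm,\qquad\quad H_\pm\to\infty\quad\text{as }\xi\to\infty,\label{bc}\\
H_+/H_-\to1\quad\text{as }\xi\to\infty.\label{match}
\end{gather}
The interface is then $\ell(t)=A_\pm(\pm t)^\beta$. A solution is \emph{reversing} if $A_-,A_+>0$, so that the interface first advances and then recedes. It is \emph{anti-reversing} if $A_-,A_+<0$. There is always the stationary solution $H_\pm=(\xi/x_Q)^{1/\beta}$, with $x_Q=\beta^{-1/2}$ and $A_\pm=0$.

The problem was introduced by Foster \emph{et al.} \cite{FPFR}. Foster and Pelinovsky \cite{FP} proved two local theorems by means of invariant manifolds, of which we use the following parts.
\begin{itemize}
\item[(L1)] For each $A_+\ne0$, there is a solution $H_+$ near $A_+$ that satisfies the first two conditions in \eqref{bc} \cite[Theorem 1.1]{FP}.
\item[(L2)] For each $x_0>0$, exactly one solution $H_-$ satisfies $H_-\sim(\xi/x_0)^{1/\beta}$ and $H_-^mH_-'=o(H_-^{\beta+1})$ as $\xi\to\infty$ \cite[Theorem 1.2 and its proof]{FP}.
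\end{itemize}
They connected the two ends of $H_-$ only numerically. Their computations suggested a nonstationary solution for every $m>1$, reversing solutions for $m\gtrsim2.978$, and three anti-reversing solutions for $m=2$. They found no reversing solution for $m=2$, although one had been reported in \cite{FPFR}. Later, Foster, Gysbers, King and Pelinovsky \cite{FGKP} reduced the linearization at the stationary solution to Kummer's equation, and described the bifurcations at odd integers $m$ by formal matched asymptotics. Further asymptotic results appear in \cite{KRF}. We are not aware of a published existence proof for the connection problem.

Our first theorem establishes existence in the whole range $m>1$. The second concerns the number of solutions.

\begin{theorem}\label{T1}
For every $m>1$, the problem \eqref{ode}--\eqref{match} has a solution with $A_-A_+>0$. More precisely:
\begin{itemize}
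\item[(a)] for every $1<m<3$, there is an anti-reversing solution;
\item[(b)] there is $m_*<3$ such that, for every $m>m_*$, there is a reversing solution.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
The following hold for the problem \eqref{ode}--\eqref{match}.
\begin{itemize}
\item[(a)] For $m=2$, there are infinitely many anti-reversing solutions.
\item[(b)] For $1<m\le2$, there is no reversing solution.
\item[(c)] For each integer $j$ with $0\le j<(m-3)/2$, there is a solution with $A_+>0$ and $(-1)^jA_->0$ such that $(H_-^\beta)''$ has exactly $j$ zeros. In particular, for $m>3$ there are at least $\lceil(m-3)/4\rceil$ reversing solutions.
\end{itemize}
\end{theorem}

We also show that $H_-$ is necessarily monotone (Proposition \ref{mono}), which answers a question raised in \cite{FP}.

As in \cite{FP}, we shoot from the far field. Counting oscillations about a singular solution is a classical device in the construction of blow-up profiles \cite{BQ,Troy}; here we count the inflection points of $H_-^\beta$. For $m>3$, the linearization of \cite{FGKP} produces such points. For $m\le3$ it produces none, and nonlinear arguments are required. For $1<m\le2$, these rest on finitely many explicit polynomial inequalities.

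The paper is arranged as follows. Large and small values of $H_-$ are treated in \S\ref{large} and \S\ref{small}. The theorems are proved in \S\ref{conn}, using barriers that are constructed in \S\ref{barr}. Open questions are listed in \S\ref{concl}.

\section{Trajectories for large values of $H_-$}\label{large}

Where $H_-'>0$, we take $u=H_-$ as the independent variable and set $w=H_-^mH_-'$. Then
\begin{equation}\label{xw}
\xi_u=u^m/w,\qquad w_u=\beta\xi+(1-u)\xi_u .
\end{equation}
Let a dot denote the derivative in $\sigma=\log u$, and define
\[
P=w/u^\beta,\qquad r=\dot P/P,\qquad W=P^{-2},\qquad Z=uW .
\]
Since $\beta P=(H_-^\beta)'$, the function $r$ has the sign of $(H_-^\beta)''$. The second equation in \eqref{xw} becomes
\begin{equation}\label{xi}
\beta\xi=u^b\big[(r+\beta)P+(u-1)/P\big].
\end{equation}
Given \eqref{xi}, the first equation is equivalent to the quadratic system
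\begin{equation}\label{sys}
\dot r=Zr+W(b-r)-Y(r),\qquad \dot W=-2rW,\qquad \dot Z=(1-2r)Z,
\end{equation}
where $Y(r)=(r+b)(r+\beta)$. The word \emph{backward} always refers to decreasing $\sigma$. A solution of \eqref{sys} can be continued as long as $r$ stays bounded.

\begin{proposition}\label{far}
For each $\omega\ge0$, the system \eqref{sys} has a trajectory $\Gamma_\omega$ along which
\[
Z\to\infty,\qquad W\to\omega,\qquad Zr\to b(\beta-\omega),\qquad Z\dot r\to-b(\beta-\omega)\qquad\text{as }\sigma\to\infty .
\]
It depends smoothly on $(\omega,b)$, and the limits are locally uniform. For $\omega>0$, it defines a solution with $H_-\sim(\xi/x_0)^{1/\beta}$, where $x_0=\sqrt\omega/\beta$.
\end{proposition}

\begin{proof}
Write $W=\omega Q$ and $Z=\zeta Q$, where $\dot\zeta=\zeta$. Thus $\zeta=\omega u$ if $\omega>0$. Consider the equations
\[
r(\zeta)=\int_\zeta^\infty e^{-\int_\zeta^vQ}\,\big[Y(r)-\omega Q(b-r)\big](v)\,\frac{dv}{v},\qquad
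Q(\zeta)=\exp\int_\zeta^\infty\frac{2r(v)}{v}\,dv ,
\]
in a large ball for the norm $\sup_{\zeta\ge\zeta_0}\zeta|r|$. In this ball $Q=1+O(\zeta^{-1})$. A change of $r$ of norm $\epsilon$ changes both $r$ and $Q$ by $O(\epsilon/\zeta)$, and hence changes the first integral by $O(\epsilon/\zeta^2)$. For large $\zeta_0$, we therefore have a smooth contraction, locally uniformly in the parameters. Its fixed point solves \eqref{sys} and satisfies $r=b(\beta-\omega)/\zeta+O(\zeta^{-2})$.

Differentiating the first equation in \eqref{sys}, we find that the bounded function $\dot r$ satisfies
\[
\frac{d\dot r}{d\zeta}=\big(1+O(\zeta^{-1})\big)\dot r+\frac{b(\beta-\omega)}{\zeta}+O(\zeta^{-2}).
\]
This gives the last limit. The value of $x_0$ follows from \eqref{xi}.
\end{proof}

We continue each $\Gamma_\omega$ backward as far as possible. The line $r=0$, $W=\beta$ is the stationary solution $\Gamma_\beta$, and $x_0-x_Q$ has the sign of $\omega-\beta$. If $\omega\ne\beta$, then $\dot r=b(W-\beta)\ne0$ at each zero of $r$. Hence \emph{the zeros of $r$ are simple, and $W-\beta$ has opposite signs at consecutive zeros.}

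Where $r\neq0$, we set
\[
\kappa=\dot r/r,\qquad \eta=r-b(1+\kappa),\qquad D(r)=3r^2-r-b\beta,\qquad f(r)=(2r-1)Y(r).
\]
We also use the time $\tau$ given by $d\tau=r\,d\sigma$, so that $\kappa=r_\tau$. If $\omega>0$, we normalize it by $W=e^{-2\tau}$. Substituting $Z=\kappa+W+(Y-bW)/r$ into the last equation of \eqref{sys} gives
\begin{equation}\label{N}
\mathcal N[r]:=r^2r_{\tau\tau}+D(r)r_\tau+f(r)-W\,(r-b-br_\tau)=0 .
\end{equation}
In terms of $\eta$, this equation reads
\begin{equation}\label{eta}
\dot\eta=\Theta(r)+\big[Z-W-\kappa-(4+\tfrac1b)r-2b\big]\eta,\qquad
\Theta(r)=\frac mb\big[2r^2+(b-1)(r+b)^2\big].
\end{equation}
For $\omega\ne\beta$, Proposition \ref{far} gives $\kappa\to-1$ and $\eta\to0$ as $\sigma\to\infty$. We shall often use the following sign rule.
\begin{itemize}
\item[(S)] Suppose that $\dot v=S+cv$, where $v\to0$ and $c\to+\infty$ as $\sigma\to\infty$. If $S$ has a fixed strict sign on $(\sigma_0,\infty)$, then $v$ has the opposite sign on $[\sigma_0,\infty)$.
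\end{itemize}
It holds because $ve^{-\int c}$ is strictly monotone and tends to zero.

\section{Trajectories for small values of $H_-$}\label{small}

The next proposition refines the alternative obtained in \cite[\S4.2]{FP}.

\begin{proposition}\label{types}
Let $0<\omega\ne\beta$. At the backward end of $\Gamma_\omega$, the variable $\xi$ has a finite limit $A$, and one of the following occurs:
\begin{itemize}
\item[(M)] $u\to u_*\in(0,1)$, $w\to0$ and $r\to+\infty$ (a positive minimum);
\item[(F)] $u\to0$, $w\to w_*>0$ and $r\to-\beta$ (a nonzero flux);
\item[(C)] $u\to0$, $w\to0$ and $A\ne0$ (a connection).
\end{itemize}
In case (C), we have $W=O(u^{2b})$ if $A>0$, and $W\to\infty$ if $A<0$.
\end{proposition}

\begin{proof}
Let $(A,\infty)$ be the maximal interval on which $H_-,H_-'>0$, and let $u_*$ be the limit of $H_-$ at $A$. The function $G=w-\beta\xi(u-u_*)$ satisfies $G_\xi=1-u-\beta(u-u_*)$. Suppose that $A=-\infty$. If $u_*<1$, then $G\to-\infty$, although $G>0$ for $\xi<0$. If $u_*\ge1$, then $w_\xi<0$ for $\xi<0$, so $w$ is bounded away from zero there and $H_-$ reaches zero. Hence $A$ is finite, and $G$ and $w$ have finite limits.

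If $u_*>0$, then $H_-'(A)=0$ and $H_-''(A)\ge0$. As $H_-\not\equiv1$, this forces $u_*<1$. The limits of $r$ in (M) and (F) follow from $r+\beta=uw_u/w$.

Now let $u,w\to0$. If $A>0$, then $w\ge\beta Au$ for $u\le1$, so $W=O(u^{2b})$. If $A<0$, then $w\le2u^m/(\beta|A|)$ wherever $\xi\le A/2$. Indeed, the opposite inequality gives $w_u<0$ and persists backward, which contradicts $w\to0$. Thus $W\to\infty$.

It remains to exclude $A=0$. In that case, the identity $ww_u=(1-u)u^m+\beta\xi w$ gives $P^2\ge(1-u)/\beta$. Then \eqref{xw} gives $\xi=O(u^\beta)$ and $w=O(u^\beta)$. The same identity now yields $P^2=1/\beta+O(u)$, and \eqref{xi} yields $r\to0$. By \eqref{sys},
\[
\frac{d}{d\sigma}\Big[\frac{\dot P^2}{2}+b\Big(\frac{\beta P^2}{2}-\log P\Big)\Big]=-\big[m+(1-u)W\big]\dot P^2\le0\qquad(u<1).
\]
This energy tends to its absolute minimum as $\sigma\to-\infty$. It is therefore constant, and $\omega=\beta$.
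\end{proof}

The two open regions
\[
\mathcal T=\{u<1,\ (1-u)r>b\},\qquad \mathcal F=\{u<2,\ r<-b\}
\]
are backward invariant. In $\mathcal T$ we have $\dot r<-Y(r)$, so $\kappa<-1$, $\eta>0$, and $r$ blows up backward at a finite $\sigma$. Thus $\Gamma_\omega$ has type (M) if and only if it enters $\mathcal T$. For $\mathcal F$, note that $\dot r=bW(2-u)$ when $r=-b$. Every trajectory of type (F) enters $\mathcal F$.

Let $N(\omega)\in\{0,1,\dots,\infty\}$ be the number of zeros of $r$ on $\Gamma_\omega$.

\begin{proposition}\label{count}
Let $\omega_1,\omega_2$ lie both in $(0,\beta)$ or both in $(\beta,\infty)$, and suppose that $N(\omega_1)\le j<N(\omega_2)$. Then some $\omega$ between them has type (C) and $N(\omega)=j$. For any $\omega$ of type (C) with $N(\omega)=j$, the sign of $A$ is that of $(-1)^j(\omega-\beta)$.
\end{proposition}

\begin{proof}
The zeros are simple, so $N$ is lower semicontinuous. By Proposition \ref{far}, no zero can enter from $u=\infty$. The regions $\mathcal T$ and $\mathcal F$ then show that $N$ is locally constant at parameters of type (M) or (F). Consequently, a boundary point $\omega$ of the closed set $\{N\le j\}$ has type (C).

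To see that $N(\omega)=j$, we show that nearby trajectories have at most one zero of $r$ in $u<u_1$, where $u_1<1/2$ is small and lies below all zeros on $\Gamma_\omega$. By \eqref{xi}, a zero with $W<\beta$ requires $\xi>0$, and a zero with $W>\beta$ requires $\xi<x_Qu^\beta$. The two kinds alternate, so it is enough to exclude one of them.

If $A<0$, choose $u_1$ with $\xi(u_1)<0$; this excludes the first kind. If $A>0$, choose $u_1$ with $w(u_1)<A/4$ and $x_Qu_1^\beta<A/2$. Nearby trajectories also satisfy $w(u_1)<A/4$ and $\xi(u_1)>A$. Since $w_u\ge\xi_u/2$ while $\xi>0$, they satisfy $\xi\ge\xi(u_1)-2w(u_1)>A/2$ for $u<u_1$. This excludes the second kind.

Finally, $r$ has the sign of $(-1)^j(\beta-\omega)$ for small $u$. The sign of $A$ follows from $\dot W=-2rW$ and the last assertion of Proposition \ref{types}.
\end{proof}

\begin{proposition}\label{mono}
Every positive solution $H=H_-$ of \eqref{ode} and \eqref{bc} satisfies $H'>0$.
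\end{proposition}

\begin{proof}
Put $E=(H^mH')'=\beta\xi H'+1-H$. At a zero of $E$ we have $E'=H'[b+m(1-H)/H]$. If also $\xi H'\le0$, then $H\le1$, and $E'$ has the sign of $H'$.

All critical points of $H$ are nondegenerate. If there is one, then there is a maximum $\xi_0$ followed by a minimum, with $H'<0$ between them. There $E$ passes from negative to positive values, which is possible only at a point with $\xi<0$. So $\xi_0<0$. To the left of $\xi_0$ we have $H'>0$ as long as $E<0$, and the same observation shows that $E$ cannot return to zero. Hence $H^mH'$ increases from zero as $\xi$ decreases from $\xi_0$ to $A_-$, contrary to \eqref{bc}.
\end{proof}

\section{Connection of trajectories}\label{conn}

\subsection{The system for $H_+$ ($t>0$)}

The map in the next lemma was defined in \cite{FP}, where its monotonicity and range were found numerically. Related solutions for positive powers of absorption were constructed in \cite{AK}.

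\begin{lemma}\label{plus}
For each $A_+=A\in\mathbb R$, there is a unique solution $H_+$ of \eqref{ode} and \eqref{bc}. It is increasing, and $X(A)=\lim_{\xi\to\infty}\xi/H_+^\beta$ is finite. The function $X$ is continuous and nondecreasing, $X(0)=x_Q$, and the range of $X$ contains $(0,\infty)$.
\end{lemma}

\begin{proof}
A local solution is given by (L1), or by the stationary solution if $A=0$. Any critical point would be a strict minimum, so $H_+'>0$. With $u=H_+$ and $w=H_+^mH_+'$, we have $\xi_u=u^m/w$ and $w_u=(1+u)\xi_u-\beta\xi$. It follows that
\begin{equation}\label{int}
w=(1+u)\xi-A-(\beta+1)\int_0^u\xi\,du,\qquad w\le\beta|A|u+(1+u)^{\beta+1/2}.
\end{equation}
For the bound, note that $v=w-\beta|A|u$ satisfies $vv_u\le(1+u)^{m+1}$ where $v>0$. By \eqref{int} and Gronwall's inequality, the solution exists for all $u>0$.

Let $\Delta$ denote the difference of two solutions at equal $u$. Then $\Delta\xi_u$ and $\Delta w$ have opposite signs. On $[0,1/(2\beta+2)]$ we have $|\Delta\xi|\le2|\Delta A|$. Otherwise, at the maximum of $|\Delta\xi|$, identity \eqref{int} would give $\Delta w$ the sign of $\Delta\xi$, and $|\Delta\xi|$ would be strictly decreasing there. This proves uniqueness and continuous dependence on $A$. If $\Delta A>0$, then $\Delta\xi$ stays positive, since at a first zero we would have $\Delta w<0$ and so $\Delta\xi_u>0$.

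The function $\Lambda=\xi(1+u)^{-\beta}-w(1+u)^{-\beta-1}$ satisfies
\[
\Lambda(0)=A,\qquad \Lambda_u=(\beta+1)w(1+u)^{-\beta-2}.
\]
By \eqref{int} and dominated convergence, $X(A)=\Lambda(\infty)$ is finite and continuous. It is nondecreasing, and $X(A)>A$.

Finally, let $A<0$. While $\xi\le A/2$, we have $w\ge\beta|A|u/2$, and hence $\xi-A\le2u^m/(m\beta|A|)$. Thus $\Lambda(u_1)<0$ for $u_1=(A^2/4)^{1/m}$. It follows that $X(A)\le C(|A|u_1^{-\beta}+u_1^{-1/2})$, which tends to zero as $A\to-\infty$.
\end{proof}

\subsection{The system for $H_-$ ($t<0$) with $x_0>x_Q$}

\begin{lemma}\label{big}
We have $N(\omega)=0$ for all large $\omega$.
\end{lemma}

\begin{proof}
The inequality $r>-b/(u-1)$ holds for large $u$. At a point of equality,
\[
\dot r=-Y\le-(r+b)=\frac{b(2-u)}{u-1}<\frac{bu}{(u-1)^2}=\frac{d}{d\sigma}\Big(\frac{-b}{u-1}\Big),
\]
so the inequality holds for all $u>1$. Hence, for large $\omega$, we have $W\ge5^{-2b}\omega>\beta$ on $u\ge5/4$. There $r$ stays negative, since its first backward zero would require $W<\beta$.

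If $r\ge-b$ throughout $[5/4,3/2]$, then $\dot r\ge bW/2-b\beta$ on this interval. For large $\omega$, this is incompatible with $-b\le r<0$. So $\Gamma_\omega$ enters $\mathcal F$ before $r$ vanishes.
\end{proof}

\begin{lemma}\label{near}
Let $\omega>\beta$ be close to $\beta$. Then $N(\omega)\ge\lceil b-1\rceil$ if $m>3$, and $N(\omega)\ge1$ if $m=3$.
\end{lemma}

\begin{proof}
At $\omega=\beta$, the derivatives $\phi=\partial_\omega W$ and $\psi=\partial_\omega r$ satisfy
\[
\dot\phi=-2\beta\psi,\qquad \dot\psi=(\zeta-3b-2)\psi+b\phi,\qquad \phi\to1\ \text{ as }\zeta\to\infty .
\]
As in \cite{FGKP}, this reduces to Kummer's equation. In terms of Tricomi's function,
\[
\phi=\zeta^{-b}U(-b,b+3,\zeta),\qquad \psi=-b\,\zeta^{-b}U(1-b,b+3,\zeta).
\]
For $a<0$ and $c\ge1$, the function $U(a,c,\cdot)$ has exactly $\lceil-a\rceil$ positive zeros, all simple \cite[\S13.9(ii) and (13.2.40)]{DLMF}. This proves the first claim.

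For $m=3$, we have $b=1$, $\psi=-1/\zeta$ and $\Theta=6r^2$. Suppose that $N(2+\delta)=0$ for a small $\delta>0$. Then $\rho=-r$ is positive, type (M) is excluded, and the trajectory exists for all $u>0$. By (S), $\nu=-\eta$ is positive. Since $\kappa=\nu-1-\rho$, the function $u\rho/(1+\rho)$ increases to its limit $\delta/(2+\delta)$. Therefore $\rho\le\delta/u$ and $2e^{-2\delta/u}\le W\le3$ for $u\ge\delta$. Equation \eqref{eta} becomes
\[
-\dot\nu=6\rho^2+\nu^2+(1+W-Z-6\rho)\nu .
\]
On $[\frac1{10},\frac15]$, the last coefficient is positive and $\rho\sim\delta/(2u)$. Hence $\nu\ge c\delta^2$ at $u=\frac1{10}$, with $c>0$ independent of $\delta$. On $[100\delta,\frac1{10}]$, the coefficient exceeds $5/2$. Hence $\nu\ge c'\delta^{-1/2}>1$ at $u=100e\delta$. As $-\dot\nu\ge\nu^2$, the function $\nu$ blows up before $u$ decreases to $100\delta$. This is impossible while $r\ne0$.
\end{proof}

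\begin{lemma}\label{none}
If $1<m\le2$, then no $\omega>\beta$ has type (C).
\end{lemma}

\begin{proof}
By Lemma \ref{big} and Proposition \ref{count}, it suffices to exclude type (C) with $N(\omega)=0$. In that case $\rho=-r>0$ and $A>0$.

Put $y=r+b$. The first inequality in the proof of Lemma \ref{big} holds for all $\omega>\beta$, and gives $y>0$ for $u\ge2$. For $u\le1$, we have $(yw)_u=[b+(u-1)r]u^m/w>0$, while $yw=uw_u-w\ge-w\to0$ as $u\to0$. So $y>0$ there as well. By the invariance of $\mathcal F$, we get $y>0$ everywhere.

By \eqref{eta}, the function $\chi=b\kappa+y=2r-\eta$ satisfies $\dot\chi=S+c\chi$, where
\[
S=2bW-mY+y\big(2b-4\rho+\rho/b\big),\qquad c=Z-W-\kappa+(\tfrac1b-4)r-2b .
\]
As $\sigma\to\infty$, the function $S$ tends to a limit larger than $b(\beta-2b^2)>0$. By (S), $\chi<0$ for large $u$.

Wherever $\chi\le0$, we have $\dot r\ge\rho y/b$, so \eqref{sys} gives $W(b+\rho)>y(1+y+\rho/b)$. Since $\rho<b$, this implies $2bW>y(2+y)$. Hence
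\[
S/y>1-2b(b-\rho)-4\rho+\rho/b\ge0,
\]
because the middle expression is affine in $\rho$, with the values $1-2b^2$ at $\rho=0$ and $2-4b$ at $\rho=b$. Thus $\chi$ cannot reach zero backward. We conclude that $\chi<0$, $\dot r>0$ and $\frac{d}{d\sigma}\log|\chi|<c$ everywhere.

As $u\to0$, the function $\rho$ is bounded away from zero, and $0<\dot r<2bW-Y$. So $y$, $\kappa$ and $\chi$ are all $O(W)=O(u^{2b})$. But then $c\to2b-1\le0$, which gives $|\chi|\ge u^b$ for small $u$. This is a contradiction.
\end{proof}

\subsection{The system for $H_-$ ($t<0$) with $x_0<x_Q$}

We first describe the two ends of the interval $0<\omega<\beta$.

\begin{lemma}\label{start}
Let $1<m<3$, and let $\omega<\beta$ be close to $\beta$. Then $\Gamma_\omega$ has type (M), and $r>0$, $\dot r<0$ and $\eta>0$ along all of it.
\end{lemma}

\begin{proof}
Fix $r_1\in(0,b/2]$ with $\Theta<0$ on $[0,r_1]$. Going backward, as long as $0<r\le r_1$, rule (S) gives $\eta>0$, that is, $\kappa<-1+r/b\le-1/2$. So $r$ reaches $r_1$. The value of $u$ at this point tends to zero as $\omega\to\beta$, by continuous dependence.

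Shift $\sigma$ so that this point is $\sigma=0$. For $\sigma\ge0$, we obtain first $r\le r_1e^{-\sigma/2}$, and then $r+|W-\omega|\le Ce^{-\sigma}$, uniformly in $\omega$. Any limit of these solutions as $\omega\to\beta$ therefore lies in the plane $Z=0$, and approaches the equilibrium $(r,W)=(0,\beta)$ at least as fast as $e^{-\sigma}$. The eigenvalues at this equilibrium are $-b>-1$ and $-2\beta$. So the limit lies on the strong stable manifold, which is the invariant line $W=r+\beta$.

On this line $\kappa=-2W$, so $\eta>0$ and $r$ increases backward to infinity. By continuous dependence, the three inequalities hold on $\Gamma_\omega$ until $r=2b$. At that point $u<1/2$, so the trajectory is in $\mathcal T$, where they persist.
\end{proof}

The trajectory $\Gamma_0$ lies in the plane $W=0$. This plane describes self-similar solutions without absorption, which were studied in \cite{LOT}. We have $r>0$ on $\Gamma_0$, because $\dot r=-b\beta$ when $r=0$.

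\begin{lemma}\label{pme}
For each $T>1/2$, there are points with $r<T$ arbitrarily close to the backward end of $\Gamma_0$. If $m=2$, then $r-1/2$ changes sign infinitely often on $\Gamma_0$.
\end{lemma}

\begin{proof}
Suppose that $r\ge1/2$ near the backward end, so that $Z$ is nondecreasing backward. If $Z\to\infty$, then $\int r\,|d\sigma|=\infty$. In that case the identity
\[
-\frac{d}{d\sigma}\,\frac{r+\beta}{Z}=\frac{\beta^2-r^2}{Z}-r
\]
makes $(r+\beta)/Z$ negative, which is absurd. So $Z$ is bounded and $\int(2r-1)|d\sigma|<\infty$. Then $r$ is also bounded, since $r^2/2\le-\dot r\le2r^2$ for large $r$ would make this integral diverge. By the invariance principle, the trajectory converges to the equilibrium $(r,Z)=(\frac12,2Y(\frac12))$. This proves the first claim.

If instead $r\le1/2$ near the backward end, then the trajectory is bounded and $Z$ is monotone. It converges to the same equilibrium, because $\dot r<0$ on the segment $Z=0$, $0\le r\le1/2$. For $m=2$, the equilibrium is a focus with eigenvalues $(1\pm i\sqrt{15})/2$. Convergence with a fixed sign of $r-1/2$ is then impossible.
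\end{proof}

For $m\le2$, we need the following barriers, which are constructed in \S\ref{barr}.

\begin{proposition}\label{barriers}
For each $0<b\le1/2$, there are $T>1/2$ and functions $g$ and $R$ with the following properties.
\begin{itemize}
\item[(i)] We have $g>0$ on $[0,T)$, $g(0)<1$, $g(T)=0$, $g^2\in C^1[0,T]$, and
\begin{equation}\label{g}
\tfrac12r^2(g^2)'-Dg+f<0\quad\text{on }[0,T].
\end{equation}
\item[(ii)] The function $R:\mathbb R\to(0,T]$ is $C^1$ and piecewise $C^2$, and it equals $T$ for large $\tau$. It satisfies $\mathcal N[R]>0$ with $W=e^{-2\tau}$, for both one-sided second derivatives.
\end{itemize}
\end{proposition}

\begin{lemma}\label{anti}
If $1<m<3$, then some $\omega\in(0,\beta)$ has type (C) and $N(\omega)=0$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{start} and Proposition \ref{count}, $N=0$ on $(0,\beta)$. All these trajectories then have $r>0$ and type (M). We carry an inequality from $\omega$ near $\beta$ down to $\omega=0$, and contradict Lemma \ref{pme}.

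\emph{The case $2<m<3$.} Here $\Theta$ has a single positive root $r_\Theta$, with $r_\Theta<b$ and $\Theta'(r_\Theta)>0$. Let $\Omega$ be the set of $\omega\in(0,\beta)$ for which $\eta>0$ on all of $\Gamma_\omega$. It is nonempty by Lemma \ref{start}. It is open, because $\eta>0$ in $\mathcal T$ and, by (S), on the far-field part where $r<r_\Theta$.

At a limit point of $\Omega$ in $(0,\beta)$, we have $\eta\ge0$. At a zero of $\eta$ we would have $\dot\eta=0$, hence $r=r_\Theta$ and
\[
\ddot\eta=\Theta'(r)\,r(r-b)/b<0,
\]
which is impossible. So $\Omega$ is also closed, and $\Omega=(0,\beta)$.

Letting $\omega\to0$, we get $\eta\ge0$ on $\Gamma_0$, that is, $-\dot r\ge r(b-r)/b$. Going backward, $r$ then eventually exceeds any fixed $T\in(1/2,b)$ and stays above it. This contradicts Lemma \ref{pme}.

\emph{The case $1<m\le2$.} We first claim that, for every $\omega\in[0,\beta)$, the function $r$ increases backward until it crosses $T$ with $\kappa<0$.

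In the far field we have $\kappa<-g(r)$, since $\kappa\to-1$ and $g(0)<1$. Follow $\Gamma_\omega$ backward while this inequality holds and $r\le T$. On this arc $\eta>0$. Where $r\ge b$, this follows from $\kappa<0$. Where $r<b$, it follows from (S), because $\Theta<0$ on $(0,b)$.

At a first point with $\kappa=-g(r)$, equations \eqref{N} and \eqref{g} would give
\[
\frac{r^2}{2}\,\frac{d\kappa^2}{dr}=r^2r_{\tau\tau}=Dg-f+W\eta>\frac{r^2}{2}(g^2)',
\]
with one-sided derivatives if $r=T$. This is impossible, since $\kappa^2>g^2$ for smaller $r$. Moreover, $1/g$ is integrable, because $(g^2)'(T)<0$ by \eqref{g}. So $T$ is reached in finite time, and the claim follows.

Let $\tau_\omega$ be the crossing time, which is continuous in $\omega\in(0,\beta)$. Now let $\Omega$ be the set of $\omega\in(0,\beta)$ such that
\[
r(\tau)>R(\tau)\quad\text{for all }\tau<\tau_\omega .
\]
It is nonempty by Lemma \ref{start}, since $R\le T$. It is open, because the crossing is transversal and each trajectory enters the invariant region $\mathcal T\cap\{r>T\}$. At a limit point, we have $r\ge R$ for $\tau<\tau_\omega$. Equality at some point would give $r_\tau=R_\tau$ and $r_{\tau\tau}\ge R_{\tau\tau}$, and hence $0=\mathcal N[r]\ge\mathcal N[R]>0$. So $\Omega=(0,\beta)$.

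By Lemma \ref{pme}, $\Gamma_0$ has a point with $r<T$ beyond its crossing. For small $\omega$, the trajectory $\Gamma_\omega$ has a nearby point with $r<T$ and $\tau<\tau_\omega$. There $W=e^{-2\tau}$ is small, so $R(\tau)=T$. This contradicts $\omega\in\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Given $\omega$ of type (C), use Lemma \ref{plus} to choose $A_+$ with $X(A_+)=\sqrt\omega/\beta$. Then \eqref{match} holds, and $A_+$ has the sign of $\omega-\beta$. If $N(\omega)=0$, then $A_-$ has the same sign, by Proposition \ref{count}. Thus (a) follows from Lemma \ref{anti}.

For $m\ge3$, statement (b) follows from Lemmas \ref{big} and \ref{near} and Proposition \ref{count} with $j=0$. Finally, fix $\omega>2$ with $N(\omega)\ge1$ for $m=3$. A simple zero persists under small changes of $m$, so the same argument applies for $m$ slightly below $3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
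(a) For $m=2$, the line $r=1/2$, $Z=4$ is invariant under \eqref{sys}; it corresponds to $H_-=\xi/2+2/3$. Hence the zeros of $r-1/2$ on $\Gamma_\omega$ are simple. For $\omega\in(0,\beta)$, let $M(\omega)$ be the number of these zeros met backward before $r$ first vanishes.

The number $M$ is finite and locally constant at any $\omega$ that has $N(\omega)\ge1$ or type (M). By Lemma \ref{pme}, $M(\omega)\to\infty$ as $\omega\to0$. The remaining parameters, which have type (C) and $N=0$, must therefore accumulate at $0$. Each of them gives an anti-reversing solution.

(b) If $A_+>0$, then $H_-\sim(\xi/x_0)^{1/\beta}$ with $x_0=X(A_+)\ge x_Q$. Integrating \eqref{xw} gives
\[
w=(1-u)\xi-A_-+(\beta+1)\int_0^u\xi\,du=o(u^{\beta+1}).
\]
By (L2), $H_-$ corresponds to $\Gamma_\omega$ for some $\omega\ge\beta$. Lemma \ref{none} forces $\omega=\beta$, and so $A_-=0$.

(c) Combine Lemmas \ref{big} and \ref{near} with Proposition \ref{count}, and then apply Lemma \ref{plus}.
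\end{proof}

\section{Construction of the barriers}\label{barr}

We now prove Proposition \ref{barriers}. All decimal numbers in the formulas are exact. Put
\[
a=\frac{0.18}{b}-0.3,\qquad K=2.5\,a,\qquad T=0.53+a,\qquad p=\frac{10\,b}{3}.
\]
The proof reduces to the positivity of explicit polynomials in $b$ of degree at most six. On an interval $[b_0,b_1]$, we write each of them in Bernstein form,
\[
\sum_{i=0}^dB_i\binom di v^i(1-v)^{d-i},\qquad v=\frac{b-b_0}{b_1-b_0}.
\]
For the polynomial $\sum_j\alpha_jv^j$, the coefficients are $B_i=\sum_{j\le i}\alpha_j\binom ij/\binom dj$.

The tables list $1000B_0,\dots,1000B_d$, each with an error less than $1$; the zero entries are exact. Each column uses the parameter formulas valid inside its interval. Every tabulated polynomial is therefore positive on its interval, except possibly at $b=0$.

\subsection{The function $g$}

For $0\le s\le1$, let
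\[
r=T(1-s^2),\qquad g=s\,[q_0(1-s)+q_1s],
\]
where
\[
q_0=2T+0.63-0.6\,b,\qquad
q_1=\begin{cases}1-b+3b^2,&b\le0.2,\\ 0.89+b/6,&b>0.2.\end{cases}
\]
Then $g=q_1\in(0,1)$ at $r=0$, and
\[
\tfrac12(g^2)'=-\frac{[q_0(1-s)+q_1s]\,[q_0(1-2s)+2q_1s]}{2T}.
\]
Only \eqref{g} remains to be checked. Write its left side as $\sum_{j=0}^6c_js^{6-j}(1-s)^j$. In particular,
\[
c_0=b\beta(q_1-1),\qquad c_1=2T(q_1-1+2b^2)+b\beta(q_0+4q_1-6).
\]
Expansion gives the following table.
\begin{center}\footnotesize
\begin{tabular}{l|l|l|l}
 & $[0,0.2]$ & $[0.2,0.3]$ & $[0.3,0.5]$\\ \hline
$p(0.155-c_1)$ & not used & 24 16 10 7 7 & 7 5 15 37 73\\
$-p^2(c_2+1/3)$ & 0 77 107 100 75 57 67 & 82 85 84 83 85 97 & 97 120 181 322 603 1107\\
$-p^2(c_3+0.3)$ & 187 330 362 310 218 143 147 & 192 188 170 147 125 115 & 115 94 119 270 662 1453\\
$p^2(0.4-c_4)$ & 202 337 376 340 262 186 164 & 196 178 151 120 94 83 & 83 59 92 259 669 1471\\
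$-p^2(c_5+0.15)$ & 241 352 387 361 302 250 & 257 231 199 167 138 117 & 117 76 69 136 332 727\\
$-p^2c_6$ & 94 132 155 169 191 & 191 203 216 234 259 & 259 309 387 517 729
\end{tabular}
\end{center}
Thus $c_2<-1/3$, $c_3<-0.3$, $c_4<0.4$, $c_5<-0.15$ and $c_6<0$.

For $b\le0.2$, we have $c_0\le-0.48\,b^2$ and $c_1=b(0.79-3.21b+7.4b^2+12b^3)\le0.79\,b$. For $b>0.2$, we have $c_0\le-0.0184$ by convexity, and $c_1<0.155$ by the table. In both cases
\[
\max(c_1,0)^2<4c_0c_2,\qquad \max(c_4,0)^2<4c_3c_5 .
\]
So the terms with $j=0,1,2$ have a negative sum for $s>0$, and the terms with $j=3,4,5$ have a nonpositive sum. Together with $c_6<0$, this proves \eqref{g}.

\subsection{The function $R$}

We prescribe the slope $R_\tau=k(R)$, together with an auxiliary function $V(R)$ that stands in for $W$. Put
\[
V_0=\max\Big\{1.6+\frac{0.3}{b},\ 1.1+5b\Big\},\qquad V_1=12b-0.3,\qquad
\theta=\begin{cases}0.15+0.64\,b,&b\le0.3,\\ 0.25+0.5\,b,&b>0.3.\end{cases}
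\]
The two expressions in $V_0$ agree at $b=0.3$, and $0<\theta\le1/2$. Let $s_0=\sqrt{K/(K+1)}$ and $r_0=0.53(1-s_0)\in(0,1/2)$. Define $k$ and $V$ on $[r_0,T]$ in two pieces:
\begin{align}
r&=0.53(1-s),& k&=K-(K+1)s^2,& V&=V_0+V_1s,&&0\le s\le s_0,\label{low}\\
r&=0.53+as,& k&=K\sqrt{(1-s^2)(1-(1-2\theta)s^2)},& V&=V_0(1-0.62s),&&0\le s\le1.\label{up}
\end{align}
With primes denoting derivatives in $r$, we claim that on both pieces
\begin{equation}\label{two}
kV'+2V\ge0,\qquad \mathcal M:=r^2kk'+(D+bV)k+f-V(r-b)>0 .
\end{equation}

On \eqref{low}, the first inequality is clear if $V_1\le0$. Otherwise, it follows from $k\le K$ and
\[
b\,(1.06V_0-KV_1)\ge9b^2-3.929b+0.453>0 .
\]
On \eqref{up}, it follows from $0.62\,(2.5\sqrt{1-s^2}+2s)\le0.62\sqrt{10.25}<2$.

We turn to the second inequality. On \eqref{low},
\begin{align*}
\frac{\mathcal M}{r}&=2(K+1)s(1-s)k+r(3k+2r+4b+1)-1-k+2b^2-V\\
&\qquad+\frac{b(V-\beta)(K+1)(1+s)}{0.53}
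=:\sum_{j=0}^4d_js^j(1-s)^{4-j}.
\end{align*}
On \eqref{up}, we have $3r^2-r\ge0.3127$ and $b(V-\beta)\ge b(0.9b-0.582)>-0.1$, so $D+bV>0$. Squaring shows that $k\ge K(1-s^2)(1+\theta s^2)$. Therefore
\begin{align*}
\mathcal M&\ge-12.5\,ar^2s\big[1-\theta-(1-2\theta)s^2\big]+K(D+bV)(1-s^2)(1+\theta s^2)+f-V(r-b)\\
&=:\sum_{j=0}^6e_j\binom6js^j(1-s)^{6-j}.
\end{align*}
Here $e_0=0.53\,d_0$. With $\gamma=0.66/b-1.3>0$, expansion gives the following table.
\begin{center}\footnotesize
\begin{tabular}{l|l|l}
 & $[0,0.3]$ & $[0.3,0.5]$\\ \hline
$p^2d_0$ & 0 184 150 17 38 & 38 48 150 460 1163\\
$p^2d_1$ & 4500 4475 3560 1874 552 & 552 67 158 1475 5082\\
$p^2d_2$ & 9000 7978 5675 2501 1600 & 1600 2214 4938 11404 24165\\
$p^2d_4$ & 0 175 264 792 3393 & 3393 5536 8944 14294 22568\\
$p^2(d_3+2\gamma d_4)$ & 3072 1045 58 907 4462 & 4462 8791 15194 24185 36369\\
$p^2(2d_2+\gamma d_3)$ & 9075 5997 2648 271 1719 & 1719 6214 14360 27844 49039\\ \hline
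$p^3e_1$ & 0 38 65 68 43 10 18 & 28 18 28 80 209 465 919\\
$p^3e_2$ & 108 132 130 102 56 12 18 & 45 20 15 51 163 397 821\\
$p^3e_3$ & 231 204 162 107 50 10 24 & 70 38 25 52 148 361 749\\
$p^3e_4$ & 184 146 104 61 23 9 46 & 97 68 54 73 154 340 689\\
$p^3e_5$ & 5 21 23 18 18 39 105 & 115 99 92 112 183 345 651\\
$p^3e_6$ & 27 27 15 4 17 73 181 & 32 67 113 180 285 453 724
\end{tabular}
\end{center}
Thus all the $e_j$ are positive, and so are $d_0,d_1,d_2,d_4$. If $d_3<0$, then the fifth and sixth rows give $d_3^2<4d_2d_4$. This proves \eqref{two}.

Now solve $R_\tau=k(R)$. The function $k$ has a simple zero at $r_0$ and a square-root zero at $T$. So $R$ increases from $r_0$ at $\tau=-\infty$ and reaches $T$ at a finite time. After that time we set $R=T$.

Along the increasing part, consider $\hat\eta=R-b(1+k(R))$. It is negative at $r_0$, because there $k=0$, $f<0$ and $\mathcal M>0$. It is positive at $T$. On \eqref{low}, the quotient $\hat\eta/R=1-b(K+1)(1+s)/0.53$ increases with $R$. On \eqref{up}, the function $\hat\eta$ itself increases. Hence $\hat\eta$ changes sign exactly once.

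Translate $R$ so that $V(R)=e^{-2\tau}=W$ at this sign change. By \eqref{two}, the ratio $V(R)/W$ is nondecreasing in $\tau$. Therefore $(V-W)\hat\eta\ge0$, and
\[
\mathcal N[R]=\mathcal M+(V-W)\hat\eta>0 .
\]
On the constant part we have $W\le V(T)$. Since $kk'<0$ at $T$, it follows that
\[
\mathcal N[R]\ge f(T)-V(T)(T-b)>\mathcal M(T)>0 .
\]
This completes the proof of Proposition \ref{barriers}. \qed

\section{Conclusion}\label{concl}

We have shown that the local solutions of \cite{FP} can be joined, for every $m>1$, into a self-similar solution whose interface changes direction. For the viscous film ($m=3$), a reversing solution exists, and both kinds of solution coexist for $m$ slightly below $3$. For $m=2$, there is no reversing solution, as the computations of \cite{FP} indicated. The anti-reversing solutions for $m=2$, of which three were computed there, form an infinite family.

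We have not located the smallest exponent that admits a reversing solution. Our results place the infimum in $[2,3)$, and the numerical value in \cite{FP} is about $2.978$. We also leave open the exact number of solutions for general $m$, their stability in the time evolution of \eqref{pde}, and the extension to absorption terms $h^n$ with $n\ne0$.

\begin{thebibliography}{9}
\bibitem{AK} U.~G. Abdulla and J.~R. King, \emph{Interface development and local solutions to reaction-diffusion equations}, SIAM J. Math. Anal. 32 (2000), 235--260.

\bibitem{BQ} C.~J. Budd and Y.-W. Qi, \emph{The existence of bounded solutions of a semilinear elliptic equation}, J. Differential Equations 82 (1989), 207--218.

\bibitem{FGKP} J.~M. Foster, P. Gysbers, J.~R. King and D.~E. Pelinovsky, \emph{Bifurcations of self-similar solutions for reversing interfaces in the slow diffusion equation with strong absorption}, Nonlinearity 31 (2018), 4621--4648.

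\bibitem{FP} J.~M. Foster and D.~E. Pelinovsky, \emph{Self-similar solutions for reversing interfaces in the nonlinear diffusion equation with constant absorption}, arXiv:1506.05058, whose numbering we follow; revised version in SIAM J. Appl. Dyn. Syst. 15 (2016), 2017--2050.

\bibitem{FPFR} J.~M. Foster, C.~P. Please, A.~D. Fitt and G. Richardson, \emph{The reversing of interfaces in slow diffusion processes with strong absorption}, SIAM J. Appl. Math. 72 (2012), 144--162.

\bibitem{KRF} J.~R. King, G.~W. Richardson and J.~M. Foster, \emph{Interface behaviour of the slow diffusion equation with strong absorption: intermediate-asymptotic properties}, European J. Appl. Math. 34 (2023).

\bibitem{LOT} A.~A. Lacey, J.~R. Ockendon and A.~B. Tayler, \emph{``Waiting-time'' solutions of a nonlinear diffusion equation}, SIAM J. Appl. Math. 42 (1982), 1252--1264.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapter 13, https://dlmf.nist.gov/13.

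\bibitem{Troy} W.~C. Troy, \emph{The existence of bounded solutions of a semilinear heat equation}, SIAM J. Math. Anal. 18 (1987), 332--336.
\end{thebibliography}

\end{document}
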